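\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\|#1\|}

\begin{document}

\title[From lattice Boltzmann--Fermi--Dirac to subdiffusion]{Subdiffusion in the long-wave asymptotics of the Boltzmann equation for fermions in a tilted lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
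We study the nonlinear Boltzmann--Fermi--Dirac equation for the cubic lattice in dimension $d\ge2$, with a constant force of arbitrary strength and direction. On lengths $\eps^{-1}$ along the force, lengths $\eps^{-2}$ across it and times $\eps^{-4}$, we prove that the density obeys a nonlinear parabolic equation, of fourth order along the force and of second order across it. This justifies, at the kinetic level, the subdiffusion observed in tilted Fermi--Hubbard gases. The density may vary by order one and the initial momentum distribution is arbitrary. After an initial layer the error is $O(\eps)$, as long as the limit density is smooth and avoids the values $0$ and $1$. The bound is uniform in time when this density relaxes to a constant. The proof uses a modified Sobolev norm whose dissipation controls two derivatives of the density along the force.
\end{abstract}

\maketitle

\section{Introduction}

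Weakly interacting fermions in the lowest band of the lattice $\mathbb Z^d$, $d\ge2$, are described by an occupation number $F(t,X,p)\in[0,1]$. Here $X\in\R^d$ is the position, and the momentum $p=(p^1,\dots,p^d)$ lies in the Brillouin zone $\B=(\R/2\pi\mathbb Z)^d$. The energy and the velocity of a particle are
\[
\omega(p)=-\sum_{j=1}^d\cos p^j,\qquad v(p)=\nabla\omega(p).
\]
When the lattice is tilted, that is, when a constant force is applied, $F$ solves
\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla_XF+e\cdot\nabla_pF=Q(F).
\end{equation}
We have rescaled $t$ and $X$ so that the force $e$ is a unit vector. Its direction is arbitrary. The collision operator is that of the spin-balanced Hubbard model:
\begin{gather*}
Q(F)(p_1)=-\gamma\int_{\B^2}\delta(\omega_1+\omega_2-\omega_3-\omega_4)\,q(F)\,dp_2\,dp_3,\\
q(F)=F_1F_2(1-F_3)(1-F_4)-F_3F_4(1-F_1)(1-F_2).
\end{gather*}
In these formulas $f_i=f(p_i)$, and $p_4=p_1+p_2-p_3$ is computed in $\B$, so that umklapp processes are included. The constant $\gamma>0$ measures the collision rate in units of the Bloch frequency. It is fixed and arbitrary.

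Collisions conserve mass and energy, and $Q$ vanishes on the Fermi--Dirac distributions $(1+\exp(\alpha_0+\alpha_1\omega))^{-1}$. The force, however, moves every particle around the Brillouin zone. Among these distributions, only those of infinite temperature, $F\equiv n\in(0,1)$, are stationary. Near such a state the gas can store only a bounded amount of kinetic energy per particle, so its centre of mass can hardly move along $e$. Ordinary diffusion in that direction is therefore suppressed.

To see what replaces it, complete $e$ to an orthonormal basis $(e,e_2,\dots,e_d)$ and set
\[
y=\eps\,X\cdot e,\qquad z=\eps^2(X\cdot e_j)_{2\le j\le d},\qquad u=v\cdot e,\qquad w=(v\cdot e_j)_{2\le j\le d}.
\]
We take $x=(y,z)$ in the torus $\T^d=(\R/2\pi\mathbb Z)^d$ and speed up time by $\eps^{-4}$. Equation \eqref{BE} becomes
\begin{equation}\label{BEeps}
\eps^4\partial_tF^\eps+\Lambda_\eps F^\eps=Q(F^\eps),\qquad
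\Lambda_\eps=\eps u\,\partial_y+\eps^2w\cdot\nabla_z+\cT,\qquad \cT=e\cdot\nabla_p .
\end{equation}
We shall prove that $F^\eps$ converges to a function $n(t,x)$ which solves
\begin{equation}\label{limit}
\partial_tn+D^*\big(M(n)\,D\mu(n)\big)=0,\qquad \mu(n)=\log\frac n{1-n}.
\end{equation}
Here $D=(\partial_y^2,\nabla_z)$, its adjoint is $D^*(J_1,J')=\partial_y^2J_1-\nabla_z\cdot J'$, and $M(n)$ is a positive definite matrix defined in \eqref{mobility}. For densities that do not depend on $z$, this is the subdiffusion equation
\begin{equation}\label{planar}
\partial_tn+\partial_y^2\big(M_{11}(n)\,\partial_y^2\mu(n)\big)=0 .
\end{equation}

The phenomenon is well documented in physics. Mandt, Rapp and Rosch \cite{MRR} predicted a subdiffusive expansion of tilted clouds, from a relaxation time model and a formal expansion for weak forces. They left the analysis of the regime of rare collisions as an open question. Guardado-Sanchez et al.\ \cite{GS} then observed, in a two-dimensional Fermi--Hubbard gas, that a density wave decays in a time proportional to the fourth power of its wavelength. They explained this by a linear hydrodynamic model, and their experiment became a basic example of fracton hydrodynamics \cite{GLN}. The closest earlier work is that of Zechmann, Bastianello and Knap \cite{ZBK}, who obtained the exponent $4$ formally and numerically from the Boltzmann equation of a one-dimensional mixture, in linear response. Nonlinear equations similar to \eqref{planar} have been derived from hopping models in which the centre of mass is conserved by construction, formally in \cite{HLR} and rigorously from a system of rate equations in \cite{MSS}.

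On the kinetic side, the spatially homogeneous Hubbard--Boltzmann equation without force is well posed for $d\ge3$ \cite{LMS}. The Fourier law has been proved near equilibrium for the related phonon equation, again without force \cite{BK}. For optical lattices, second order energy-transport systems were derived formally in \cite{BJ}. To our knowledge, subdiffusion has not been derived rigorously from \eqref{BE}, even after linearization. We give such a derivation for the full nonlinear equation, for every force and every $d\ge2$.

As in \cite{Caf,DEL}, we construct $F^\eps$ near an approximate solution built on the limit equation. This approximate solution is not annihilated by $Q$. We compare the corresponding linearized operator with the equilibrium one in a fixed $L^2$ space, and use that their difference takes values in the microscopic subspace. This device comes from the work on gas mixtures of Bondesan, Boudin, Briant and Grec \cite{BBBG} and of Bondesan and Briant \cite{BB}. The modified norm is of the type used in \cite{Kaw,MN}, and the passage from $L^2$ to $L^\infty$ follows the scheme of \cite{Guo}.

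Two difficulties are specific to \eqref{BEeps}. First, the comparison produces an error of size $\eps$ times the kinetic energy of the perturbation. Over a time $\eps^{-4}$ this is too large for Gr\"onwall's lemma. We absorb it by an interpolation inequality, which expresses that the energy is tied to the derivative of the density along the force. Second, the initial layer is a relaxation problem for large data, in which $F$ may take the values $0$ and $1$. We solve it by averaging the collision measure over a Bloch period.

Section \ref{sec:main} contains the statements. In Section \ref{sec:cauchy} we list the structural estimates and deduce the theorems from them. These estimates are proved in Section \ref{sec:tech}, and the limit equation is studied in Appendix \ref{app}.

\section{Main result}\label{sec:main}

\subsection{Notations and conventions}
All tori carry their normalized Haar measure, and $\av f=\int_\B f\,dp$. We write $\chi(n)=n(1-n)$. The constants $c,C>0$ may change from line to line and never depend on $\eps$.

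The group $\Sigma=\{p_1+p_2=p_3+p_4\}\subset\B^4$ is parametrized by any three of the $p_i$. We set $\Delta f=f_1+f_2-f_3-f_4$. The collision measure $m=\gamma\,\delta(\Delta\omega)\,dp_1dp_2dp_3$ is defined by the coarea formula on the regular part of $\{\Delta\omega=0\}$. It is invariant under $p_1\leftrightarrow p_2$, $p_3\leftrightarrow p_4$ and $(p_1,p_2)\leftrightarrow(p_3,p_4)$. By Lemma \ref{lem:L} below, its marginals have a bounded density $\nu$. We may therefore define the integration over collision partners by $\av{\psi\,P\Phi}=\int\psi_1\Phi\,dm$, and we set
\[
Q(F)=-Pq(F),\qquad \nu=P1,\qquad K_if=Pf_i,\qquad Lf=-P\Delta f=-\nu f+Kf,
\]
where $K=K_3+K_4-K_2$. By symmetry,
\begin{equation}\label{weak}
\av{\psi\,Q(F)}=-\frac14\int q(F)\Delta\psi\,dm,\qquad \av{\psi\,Lf}=-\frac14\int\Delta f\,\Delta\psi\,dm .
\end{equation}
If $n$ does not depend on $p$, expanding $q$ gives
\begin{equation}\label{expand}
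Q(n+f)=\chi(n)Lf+(1-2n)Q_2(f)+Q_3(f),
\end{equation}
with $Q_2(f)=-P(f_1f_2-f_3f_4)$ and $Q_3(f)=-P\big(f_3f_4(f_1+f_2)-f_1f_2(f_3+f_4)\big)$. The orthogonal projection of $L^2(\B)$ onto $\mathrm{span}(1,\omega)$ is denoted by $\Pi$, and we write
\[
f=a+b\,\omega+f^\perp,\qquad a=\av f,\qquad b=\av{\omega f}/\av{\omega^2}.
\]

We fix an integer $s>d/2$ and let $H=H^s(\T^d)$, which is an algebra. The norms of $L^2(\B;H)$ and $L^\infty(\B;H)$ are denoted by $\nm\cdot_2$ and $\nm\cdot_\infty$. For functions of $p$ alone these are the usual norms.

Solutions are understood in the mild sense, that is, after integration along the characteristics of $\Lambda_\eps$. Every measurable datum with values in $[0,1]$ generates a unique global solution with values in $[0,1]$, by the following standard argument (cf.\ \cite{Dol}). We have $Q(F)=(1-F)\Gamma^+(F)-F\Gamma^-(F)$, where the $\Gamma^\pm$ are bounded polynomial maps on $L^\infty$, nonnegative when $0\le F\le1$. The iteration in which $\Gamma^\pm$ are frozen preserves $[0,1]$ and is a contraction on time intervals of fixed length. By Picard's theorem, a solution which starts in $L^\infty(\B;H)$ stays there as long as its norm, a continuous function of time, remains bounded.

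\subsection{Statement of the result and strategy}
We first describe the limit equation. Let $L^\infty_0$ be the space of bounded functions on $\B$ with zero mean, and put
\[
\cA_n=\cT-\chi(n)L,\qquad \Theta=(\omega u,-w).
\]
We shall see in Lemma \ref{lem:A} that $\cA_n$ is invertible on $L^\infty_0$ for $0<n<1$. The mobility matrix is
\begin{equation}\label{mobility}
M_{ij}(n)=\chi(n)\,\av{\Theta_i\,\cA_n^{-1}\Theta_j},\qquad 1\le i,j\le d .
\end{equation}
A smooth solution $n$ of \eqref{limit} is called \emph{regular} on $I=[0,T]$ or $I=[0,\infty)$ if its values lie in a compact subset of $(0,1)$ and $t\mapsto\nm{\nabla_xn(t)}_{C^k}$ belongs to $L^1(I)\cap L^\infty(I)$ for every $k$.

\begin{prop}\label{prop:fluid}
\emph{(i)} The matrix $M(n)$ is smooth in $n\in(0,1)$, symmetric and positive definite. With constants independent of $n$ and $\gamma$,
\begin{equation}\label{Mbounds}
c\,\frac{\gamma\chi(n)^2}{(1+\gamma\chi(n))^2}\le M_{11}(n)\le C\,\frac{\gamma\chi(n)^2}{(1+\gamma\chi(n))^2}.
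\end{equation}
\emph{(ii)} Every $n^\ini\in C^\infty(\T^d;(0,1))$ generates a unique maximal smooth solution of \eqref{limit} with values in $(0,1)$. It is regular on each compact subinterval of its lifespan.

\emph{(iii)} Let $s_0>d/2+2$ be an integer. If $n^\ini$ is close enough in $H^{s_0}$ to a given constant in $(0,1)$, the solution is global and regular on $[0,\infty)$. Any global solution which converges in $H^{s_0}$ to a constant in $(0,1)$ is also regular on $[0,\infty)$.
\end{prop}

\noindent\textbf{Choice of the scalar product.} The linearized operator at density $n(t,x)$ is $\chi(n)L$, and the variations of $\chi(n)$ are not small. We equip $H$ with
\[
(f,g)_H=\sum_{|\alpha|\le s}\lambda^{2|\alpha|}\int\partial_x^\alpha f\,\partial_x^\alpha g\,dx,
\qquad\text{so that}\quad \nm f_H^2=\sum_{k\in\mathbb Z^d}W_k|\hat f_k|^2
\]
for suitable weights $W_k$. If $n$ is regular, the Leibniz rule shows that for small $\lambda>0$ there are $\chi_0,\chi_1>0$ such that $\chi=\chi(n(t,\cdot))$ satisfies
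\begin{equation}\label{chi}
(\chi g,g)_H\ge\chi_0\nm g_H^2,\qquad \nm{\chi g}_H\le\chi_1\nm g_H\qquad\text{for all } g\in H,\ t\in I .
\end{equation}
We fix such a $\lambda$, independently of $\eps$.

\smallskip
\noindent\textbf{Choice of the norm.} On the Fourier mode $k$, the operator $\Lambda_\eps$ acts as $iv\cdot\xi_k+\cT$, where $\xi_k=\eps k_1e+\eps^2\sum_{j\ge2}k_je_j$. Since $\cT\omega=v\cdot e$,
\begin{equation}\label{Y}
(iv\cdot\xi_k+\cT)(\hat a_k+\hat b_k\omega)=(v,\omega v)\cdot Y_k,\qquad
Y_k=(i\xi_k\hat a_k+e\,\hat b_k,\ i\xi_k\hat b_k)\in\mathbb C^{2d}.
\end{equation}
The $2d$ functions $v^j,\omega v^j$ are linearly independent, because only $\omega v^j$ contains $\sin2p^j$. Let $\psi=(\psi_1,\dots,\psi_{2d})$ be the dual basis of their span, and let $J_k=\av{\psi\hat f_k}$. As $\psi$ is odd, $J_k$ depends only on $f^\perp$. For a small $\kappa>0$ we define
\[
\cE(f)=\nm f_2^2+\kappa\sum_kW_k\frac{\mathrm{Re}(J_k\cdot\overline{Y_k})}{1+|\xi_k|^2},\qquad
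\cD(f)=\nm{f^\perp}_2^2+\sum_kW_k\frac{|Y_k|^2}{1+|\xi_k|^2}.
\]

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $\gamma>0$ and $|e|=1$. Let $F^\ini\in C^\infty(\T^d;L^\infty(\B))$ satisfy $0\le F^\ini\le1$, and assume that $n^\ini=\av{F^\ini}$ takes values in $(0,1)$. Let $n$ be the solution of \eqref{limit} with datum $n^\ini$, and let $I$ be a bounded or unbounded interval on which it is regular.

There exist $\eps_0,\delta_0,c,C>0$, and a function $\ell(\tau,x,p)$ independent of $\eps$ with $\nm{\ell(\tau)}_\infty\le Ce^{-c\tau}$, such that the following holds. If $0<\eps\le\eps_0$ and $F^\eps$ solves \eqref{BEeps} with
\[
0\le F^\eps(0)\le1,\qquad \delta:=\nm{F^\eps(0)-F^\ini}_\infty\le\delta_0,
\]
then
\begin{equation}\label{conv}
\sup_{t\in I}\ \big\|F^\eps(t)-n(t)-\ell(t/\eps^4)\big\|_\infty\le C(\eps+\delta).
\end{equation}
If $I$ is bounded, the kinetic energy density satisfies in addition
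\begin{equation}\label{energy}
\big\|\av{\omega F^\eps}+\eps\av{\omega^2}\,\partial_yn\big\|_{L^2(I;H)}\le C\eps(\eps+\delta).
\end{equation}
\end{theorem}

\begin{remark}
(i) There is no smallness assumption on $F^\ini$ and no regularity assumption in $p$. Local Fermi--Dirac data of any finite temperature are allowed.

(ii) Estimate \eqref{energy} corresponds to the quarter-wavelength shift between temperature and density that was measured in \cite{GS}. It also shows that the rate $\eps$ in \eqref{conv} is optimal when $\partial_yn\not\equiv0$.

(iii) By \eqref{Mbounds}, $M_{11}$ is of order $1/\gamma$ when collisions are frequent, which is the regime of \cite{MRR}. It is of order $\gamma\chi^2$ when they are rare.

(iv) Our starting point is the kinetic equation, not the many-body dynamics. We make no claim after a time at which $n$ loses smoothness or reaches $0$ or $1$.
\end{remark}

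The same estimates show that the states of infinite temperature are stable, in a neighbourhood whose size does not depend on $\eps$.

\begin{theorem}\label{thm:stab}
For every compact set $\mathcal K\subset(0,1)$ there exist $\delta_0,c,C>0$ with the following property. Let $0<\eps\le1$, and let $F^\eps$ solve \eqref{BEeps} with $\bar n:=\iint F^\eps(0)\,dx\,dp\in\mathcal K$ and $\nm{F^\eps(0)-\bar n}_\infty\le\delta_0$. Then
\[
\nm{F^\eps(t)-\bar n}_\infty\le Ce^{-ct}\nm{F^\eps(0)-\bar n}_\infty\qquad\text{for all }t\ge0 .
\]
\end{theorem}

In the original time variable this is a relaxation time of order $\eps^{-4}$, which is optimal by Theorem \ref{thm:main}. The smallness assumption cannot be dropped. Indeed, if $A\subset\T$ is an arc such that $A$ and its complement are longer than $2d\eps$, then $\mathbf 1_A(y-\eps\omega(p))$ is a stationary solution of \eqref{BEeps}.

\section{Perturbative Cauchy theory for the tilted Boltzmann equation}\label{sec:cauchy}

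In this section and the next we use the kinetic time $\tau=t/\eps^4$.

\subsection{Hypocoercive formalism}
We begin with the linearized operator.

\begin{lemma}[Spectral gap]\label{lem:L}
There are constants $\nu_0,\nu_1,\lambda_L>0$ such that $\nu_0\le\nu\le\nu_1$ and
\begin{equation}\label{gap}
-\av{f\,Lf}\ge\lambda_L\av{(f^\perp)^2}\qquad\text{for all }f\in L^2(\B).
\end{equation}
Moreover, for each $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{K}
\nm{K_if}_\infty\le\eta\nm f_\infty+C_\eta\nm f_2,\qquad i=2,3,4 .
\end{equation}
\end{lemma}

The bound \eqref{K} extends to $H$-valued functions because $K_i$ is positive. The bound \eqref{gap} extends by expansion in an orthonormal basis of $H$. Since $\nu\le\nu_1$, the maps $f\mapsto f_i$ and $P$ are bounded between the $H$-valued $L^j$ spaces of $dp$ and $m$, for $j=2,\infty$. As $Q$ is a polynomial, it follows that for $A,g,h$ in a bounded subset of $L^\infty(\B;H)$,
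\begin{equation}\label{second}
\nm{Q(A+g+h)-Q(A+g)-Q(A+h)+Q(A)}_j\le C\nm g_\infty\nm h_j,\qquad j=2,\infty .
\end{equation}

The next lemma compares $Q$, near a state that is not an equilibrium, with $\chi(n)L$. The density $a$ of the perturbation enters only at order $\eps^2$, because $Q$ vanishes on all functions independent of $p$.

\begin{lemma}[Comparison with the equilibrium operator]\label{lem:N}
Let $G=n+\beta\omega+G^\sharp$, where $n$ and $\beta$ do not depend on $p$ and
\[
\nm n_H\le C_0,\qquad\nm\beta_H\le\eps\rho,\qquad\nm{G^\sharp}_\infty\le\eps^2\rho,\qquad 0\le\rho\le C_0,\quad \eps\le1 .
\]
Let $r=a+b\omega+r^\perp$ satisfy $\nm r_\infty\le1$, and put $N=Q(G+r)-Q(G)-\chi(n)Lr$. Then $\Pi N=0$ and, with $C$ depending on $C_0$,
\begin{align}
\nm N_2&\le C\big[(\eps\rho+\nm r_\infty)\nm{r^\perp}_2+\eps\rho\nm b_H+\nm b_H^2+\eps^2\rho\nm r_2\big],\label{N2}\\
\nm N_\infty&\le C(\eps\rho+\nm r_\infty)\nm r_\infty .\label{Ninf}
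\end{align}
\end{lemma}

The terms containing $b$ are not controlled by the spectral gap. They are handled by the following inequalities.

\begin{lemma}[Interpolation and Poincar\'e inequalities]\label{lem:D}
For $0<\eps\le1$ and $f=a+b\omega+f^\perp$,
\begin{equation}\label{interp}
\nm b_H^2\le C\,\cD(f)^{1/2}\nm f_2 .
\end{equation}
If $\iint f\,dx\,dp=0$, then $\cD(f)\ge c\,\eps^4\nm f_2^2$.
\end{lemma}

\begin{lemma}[Linear estimates]\label{lem:hypo}
Let $\chi(\tau,x)$ satisfy \eqref{chi}. There are $\kappa,c,C>0$, depending on $\chi$ only through $\chi_0$ and $\chi_1$, such that $\frac12\nm f_2^2\le\cE(f)\le2\nm f_2^2$ and the following holds for $0<\eps\le1$. If $f,N,S$ are locally bounded in time with values in $L^\infty(\B;H)$ and
\[
(\partial_\tau+\Lambda_\eps)f=\chi Lf+N+S,\qquad \Pi N=0,
\]
then
\begin{gather}
\frac d{d\tau}\cE(f)+c\,\cD(f)\le C\nm N_2^2+C\nm S_2\nm f_2,\label{L2}\\
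\nm{f(\tau)}_\infty\le e^{-c\tau}\nm{f(0)}_\infty+C\int_0^\tau e^{-c(\tau-\sigma)}\big(\nm f_2+\nm{N+S}_\infty\big)(\sigma)\,d\sigma .\label{Linf}
\end{gather}
\end{lemma}

The last two lemmas concern functions that do not depend on $x$.

\begin{lemma}[The cell operator]\label{lem:A}
Locally uniformly in $n\in(0,1)$, we have $\nm{e^{-\tau\cA_n}f}_\infty\le Ce^{-c\tau}\nm f_\infty$ for $f\in L^\infty_0$. The operator $\cA_n$ has a bounded inverse on $L^\infty_0$, which depends smoothly on $n$.
\end{lemma}

\begin{lemma}[Heating for arbitrary data]\label{lem:heat}
Let $F(\tau,p)\in[0,1]$ solve $\partial_\tau F+\cT F=Q(F)$, and assume that $n=\av{F(0)}\in(0,1)$. Then $\nm{F(\tau)-n}_\infty\to0$ as $\tau\to\infty$.
\end{lemma}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:stab}}
\

\smallskip
\noindent\textbf{Step 1 -- The nonlinear term, and proof of Theorem \ref{thm:stab}.}
In the setting of Lemma \ref{lem:N}, inequality \eqref{interp} gives
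\[
\nm b_H^4\le C\,\cD(r)\nm r_\infty^2,\qquad
\eps^2\rho^2\nm b_H^2\le\eta\,\cD(r)+C_\eta\,\eps^4\rho\nm r_2^2
\]
for every $\eta>0$. Hence \eqref{N2} yields
\begin{equation}\label{absorb}
\nm N_2^2\le C\big(\eta+\eps^2\rho^2+\nm r_\infty^2\big)\cD(r)+C_\eta\,\eps^4\rho\nm r_2^2 .
\end{equation}

To prove Theorem \ref{thm:stab}, take $G=\bar n$, $\rho=0$, $S=0$ and $r=F^\eps-\bar n$. By conservation of mass, $r$ has zero mean. As long as $\nm r_\infty$ is below a small constant $\delta_1$, estimates \eqref{L2} and \eqref{absorb} and Lemma \ref{lem:D} give $\frac d{d\tau}\cE+c\eps^4\cE\le0$. We insert the resulting decay of $\nm r_2$, together with \eqref{Ninf}, in \eqref{Linf}. Gr\"onwall's lemma then gives
\[
\nm{r(\tau)}_\infty\le Ce^{-c\eps^4\tau}\nm{r(0)}_\infty .
\]
If $C\delta_0<\delta_1$, continuity shows that this holds for all times. Theorem \ref{thm:stab} is proved.

\smallskip
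\noindent\textbf{Step 2 -- The approximate solution.}
Let $n$ be as in Theorem \ref{thm:main} and $\chi=\chi(n)$. We look for $G=\sum_{j=0}^4\eps^jG_j$ with $G_0=n$ and $\av{G_j}=0$ for $j\ge1$. Set $G_j=0$ for $j<0$. By \eqref{expand}, $G$ solves \eqref{BEeps} up to order $\eps^4$ if
\begin{equation}\label{hier}
\cA_nG_j=-u\,\partial_yG_{j-1}-w\cdot\nabla_zG_{j-2}-\partial_tG_{j-4}+R_j,\qquad 1\le j\le4 .
\end{equation}
Here $R_j$ is the coefficient of $\eps^j$ in $(1-2n)Q_2(G-n)+Q_3(G-n)$. It depends only on $G_0,\dots,G_{j-1}$, and $\Pi R_j=0$. By Lemma \ref{lem:A}, equation \eqref{hier} is solvable when its right-hand side has zero mean. Multiplying it by $\omega$ and integrating, we also find
\begin{equation}\label{current}
\av{uG_j}=\partial_y\av{\omega uG_{j-1}}+\nabla_z\cdot\av{\omega wG_{j-2}},\qquad j\le3 .
\end{equation}
We shall repeatedly use that $\av{v\,h(\omega)}=0$ for every polynomial $h$.

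Since $\cA_n\omega=u$, the first corrector is $G_1=-\omega\,\partial_yn$. On the support of $m$ we have $\omega_1\omega_2-\omega_3\omega_4=-\frac12\Delta(\omega^2)$, so that $Q_2(\omega)=-\frac12L(\omega^2)$. The equation for $j=2$ is thus
\[
\cA_nG_2=\omega u\,\partial_y^2n-w\cdot\nabla_zn-\tfrac12(1-2n)(\partial_yn)^2L(\omega^2).
\]
Now $-\chi L(\omega^2)=\cA_n(\omega^2)-2\omega u$ and $\chi\,\partial_y^2\mu(n)=\partial_y^2n-(1-2n)(\partial_yn)^2/\chi$. Therefore
\begin{equation}\label{G2}
G_2=\chi\,\cA_n^{-1}\Theta\cdot D\mu(n)+\frac{1-2n}{2\chi}(\partial_yn)^2\big(\omega^2-\av{\omega^2}\big).
\end{equation}
By \eqref{current}, $\av{uG_2}=0$. Since also $\av{wG_1}=0$, the equation for $j=3$ is solvable, and \eqref{current} gives $\av{uG_3}=\partial_y\av{\omega uG_2}$. The solvability condition for $j=4$ is then
\[
\partial_tn+\partial_y^2\av{\omega uG_2}+\nabla_z\cdot\av{wG_2}=0 .
\]
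By \eqref{G2} we have $\av{\Theta G_2}=M(n)D\mu(n)$, so this condition is exactly \eqref{limit}.

After using \eqref{limit} to eliminate $\partial_tn$, each $G_j$ with $j\ge1$ is a finite sum of nonconstant monomials in the $x$-derivatives of $n$. The coefficients are smooth functions of $n$ with values in $L^\infty(\B)$. Put $\rho(t)=C\nm{\nabla_xn(t)}_{C^k}$ with $C$ and $k$ large enough. Then $\rho\in L^1(I)\cap L^\infty(I)$, the function $G$ satisfies the assumptions of Lemma \ref{lem:N} with $\beta=-\eps\partial_yn$, and
\begin{equation}\label{resG}
\nm{(\eps^4\partial_t+\Lambda_\eps)G-Q(G)}_\infty\le C\eps^5\rho(t),\qquad
\nm{G(t)-n^\ini}_\infty\le C(\eps+t).
\end{equation}

\smallskip
\noindent\textbf{Step 3 -- The initial layer.}
For each $x$, let $n^\ini(x)+\ell(\tau,x,\cdot)$ be the solution of the homogeneous equation with datum $F^\ini(x,\cdot)$. Then $\av\ell=0$ and
\begin{equation}\label{layer}
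(\partial_\tau+\cA_{n^\ini})\ell=(1-2n^\ini)Q_2(\ell)+Q_3(\ell).
\end{equation}
The mild form of the homogeneous equation is a polynomial fixed point problem in $L^\infty$. Hence $\ell$ is smooth in $x$ with values in $L^\infty(\B)$, locally uniformly in $\tau$.

Theorem \ref{thm:stab}, with $\eps=1$ and data independent of $x$, provides a radius $\delta_0$ of exponential stability that is valid for all the values of $n^\ini$. By Lemma \ref{lem:heat}, for each $x$ there is a time at which $\nm{\ell(\tau,x,\cdot)}_{L^\infty(\B)}<\delta_0$. The same inequality holds at that time in a neighbourhood of $x$. By compactness, $\sup_x\nm{\ell(\tau,x,\cdot)}_{L^\infty(\B)}\le Ce^{-c\tau}$.

Suppose that such a bound holds for all $x$-derivatives of order less than $|\alpha|$. Differentiating \eqref{layer} gives, in $L^\infty(\B)$ and uniformly in $x$,
\[
\nm{(\partial_\tau+\cA_{n^\ini})\partial_x^\alpha\ell}\le Ce^{-c\tau}\big(1+\nm{\partial_x^\alpha\ell}\big).
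\]
As $\av{\partial_x^\alpha\ell}=0$, Lemma \ref{lem:A} and Gr\"onwall's lemma give the bound for $\partial_x^\alpha\ell$, with a smaller $c$. By induction up to the order $s+1$,
\begin{equation}\label{ell}
\nm{\ell(\tau)}_\infty+\nm{\nabla_x\ell(\tau)}_\infty\le Ce^{-c\tau}.
\end{equation}

\smallskip
\noindent\textbf{Step 4 -- A priori estimates.}
The remainder $r=F^\eps-G-\ell$ satisfies $\nm{r(0)}_\infty\le\delta+C\eps$ and
\[
(\partial_\tau+\Lambda_\eps)r=\chi(n)Lr+N+S_1+S_2,
\]
where $N$ is as in Lemma \ref{lem:N} and
\begin{align*}
S_1={}&Q(G+\ell+r)-Q(G+\ell)-Q(G+r)+Q(G),\\
S_2={}&\big[Q(G)-(\partial_\tau+\Lambda_\eps)G\big]-(\eps u\,\partial_y+\eps^2w\cdot\nabla_z)\ell\\
&+\big[Q(G+\ell)-Q(G)-Q(n^\ini+\ell)+Q(n^\ini)\big].
\end{align*}
We have used $Q(n^\ini)=0$. Suppose that $\nm r_\infty\le\delta_1\le1$ on some time interval starting at $0$. By \eqref{second}, \eqref{resG} and \eqref{ell},
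\[
\nm{S_1}_j\le Ce^{-c\tau}\nm r_j\quad(j=2,\infty),\qquad
\nm{S_2}_\infty\le C\eps\,g(\tau),\qquad g(\tau):=\eps^4\rho(\eps^4\tau)+e^{-c\tau}.
\]
The function $g$ is bounded and integrable on $\eps^{-4}I$, uniformly in $\eps$. Choose $\eta$, $\eps_0$ and $\delta_1$ so small that the first term of \eqref{absorb} is absorbed in \eqref{L2}. Then
\[
\frac d{d\tau}\cE(r)+c\,\cD(r)\le Cg(\tau)\big(\cE(r)+\eps^2\big),
\]
and consequently
\begin{equation}\label{apriori}
\nm{r(\tau)}_2^2+\int_0^\tau\cD(r)\,d\sigma\le C(\eps+\delta)^2 .
\end{equation}
Let $Z(\tau)$ be the right-hand side of \eqref{Linf}, so that $\nm r_\infty\le Z$. By \eqref{Ninf} and \eqref{apriori},
\[
Z'\le-cZ+C(\eps_0+\delta_1+e^{-c\tau})Z+C(\eps+\delta).
\]
After decreasing $\eps_0$ and $\delta_1$, we obtain $\nm{r(\tau)}_\infty\le C_*(\eps+\delta)$, where $C_*$ does not depend on the length of the time interval.

\smallskip
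\noindent\textbf{Step 5 -- Conclusion.}
Take $\eps_0$ and $\delta_0$ so small that $C_*(\eps_0+\delta_0)<\delta_1$. By continuity, the bounds of Step 4 hold on all of $\eps^{-4}I$. Since $\nm{G-n}_\infty\le C\eps$, this proves \eqref{conv}.

Assume now that $I$ is bounded, and let $b=\av{\omega r}/\av{\omega^2}$. By \eqref{interp}, \eqref{apriori} and the Cauchy--Schwarz inequality,
\[
\int_I\nm b_H^2\,dt\le C\eps^4\int_{\eps^{-4}I}\cD(r)^{1/2}\nm r_2\,d\tau\le C\eps^2(\eps+\delta)^2 .
\]
Moreover $\av{\omega G}=-\eps\av{\omega^2}\partial_yn+O(\eps^2)$, and $\ell(t/\eps^4)$ is $O(\eps^2)$ in $L^2$ in time. This gives \eqref{energy}. \qed

\section{Technical proofs of the structural properties}\label{sec:tech}

\subsection{Proof of Lemma \ref{lem:L}}
\

\smallskip
\noindent\textbf{Step 1 -- A one-dimensional estimate.}
Fix $p_1$ and let $p_2,p_3$ be independent and uniformly distributed. Then $\Delta\omega$ is a sum of $d$ independent random variables, one for each coordinate. Write $\alpha=p_1^j$, $p_2^j=2\phi-\alpha$, $p_3^j=\phi+\theta$ and $p_4^j=\phi-\theta$, with $\phi,\theta$ independent and uniform. The $j$-th summand is
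\[
-\cos\alpha-\cos(2\phi-\alpha)+2\cos\phi\cos\theta .
\]
Up to a factor of modulus one, its characteristic function is
\[
\Phi_\alpha(\sigma)=\int_\T e^{-i\sigma\cos(2\phi-\alpha)}\mathsf J_0(2\sigma\cos\phi)\,d\phi,
\]
where $\mathsf J_0$ is the Bessel function. We claim that $|\Phi_\alpha(\sigma)|\le C\sigma^{-5/8}$ for $\sigma\ge1$, uniformly in $\alpha$.

Since $|\mathsf J_0(\zeta)|\le C|\zeta|^{-1/2}$, the set $|\cos\phi|\le\sigma^{-1/4}$ contributes $O(\sigma^{-5/8})$. On each of the two remaining arcs,
\[
\mathsf J_0(2\sigma\cos\phi)=\sum_\pm c_\pm|\sigma\cos\phi|^{-1/2}e^{\pm2i\sigma\cos\phi}+O(\sigma^{-9/8}),
\]
and the amplitude has supremum and total variation $O(\sigma^{-3/8})$. The phases $h=-\cos(2\phi-\alpha)\pm2\cos\phi$ satisfy
\[
h'+h'''=-6\sin(2\phi-\alpha),\qquad h''+h''''=-12\cos(2\phi-\alpha).
\]
The circle therefore splits into a bounded number of arcs on each of which $h'$ is monotone and $|h^{(k)}|\ge1$ for some $1\le k\le4$. By van der Corput's lemma \cite[Ch.~VIII]{St}, the oscillatory integral over such an arc is at most $C\sigma^{-1/k}$ times the sum of the supremum and the variation of the amplitude. The claim follows.

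Thus $\Phi_\alpha$ is bounded in $L^{5/3}(\R)$. By the Hausdorff--Young inequality, each summand has a density $\varrho_\alpha$ which is bounded in $L^1\cap L^{5/2}$, uniformly in $\alpha$.

\smallskip
\noindent\textbf{Step 2 -- Bounds on $\nu$ and $K_i$.}
Let $\cO\subset\Sigma$ be an open set defined by the first coordinates only, whose conditional probability given $p_1$ is at most $\vartheta$. On $\cO$, the first summand has a density $\varrho\le\varrho_{p_1^1}$ of mass at most $\vartheta$, so $\nm\varrho_{L^2}\le C\vartheta^{1/6}$ by interpolation. We convolve it with the density of the second summand, which is available because $d\ge2$. It follows that on $\cO$ the density of $\Delta\omega$ given $p_1$ is bounded by $C\vartheta^{1/6}$. For every open $V\subset\B$ we deduce
\[
m(\cO\cap\{p_1\in V\})\le\liminf_{\zeta\to0^+}\frac\gamma{2\zeta}\big|\cO\cap\{p_1\in V\}\cap\{|\Delta\omega|<\zeta\}\big|\le C\vartheta^{1/6}|V| .
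\]
With $\cO=\Sigma$ this shows that $\nu$ exists and is bounded. In general it gives $P\mathbf 1_\cO\le C\vartheta^{1/6}$.

For the lower bound, given $p$, choose $p'$ with $v(p')\ne v(p)$. At the point $(p,p',p,p')$ we have $\Delta\omega=0$ and $\nabla_{p_3}\Delta\omega\ne0$. By the implicit function theorem, $\nu$ is bounded below near $p$. Compactness gives $\nu\ge\nu_0$.

Next take $\cO=\{|\sin p_3^1-\sin p_4^1|<\zeta\}$, for which $\vartheta\to0$ as $\zeta\to0$. Since $|P(\mathbf 1_\cO f_2)|^2\le P\mathbf 1_\cO\cdot P(f_2^2)$, the operator $f\mapsto P(\mathbf 1_\cO f_2)$ has small norm on $L^2$ and on $L^\infty$. For fixed $p_1,p_2$, the function $\Delta\omega$ is a trigonometric polynomial of degree one in $p_3^1$. Outside $\cO$ its derivative is at least $\zeta$ in modulus, and it has at most two zeros there. Hence $f\mapsto P(\mathbf 1_{\cO^c}f_2)$ has a kernel bounded by $C/\zeta$. The same argument applies to $K_3=K_4$, with $\cO=\{|\sin p_2^1-\sin p_4^1|<\zeta\}$ and the variable $p_2^1$. This proves \eqref{K} and shows that $K$ is compact on $L^2$.

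\smallskip
\noindent\textbf{Step 3 -- The kernel of $L$.}
By \eqref{weak}, $L$ is self-adjoint and nonpositive. By Weyl's theorem its essential spectrum lies in $[-\nu_1,-\nu_0]$. It remains to show that $\ker L=\mathrm{span}(1,\omega)$, for which we adapt the argument of Spohn \cite{Sp}.

Let $f\in L^2$ satisfy $\Delta f=0$ $m$-almost everywhere. Fix the total momentum $\bar p$ and put $\Omega(p)=\omega(p)+\omega(\bar p-p)$. By the coarea formula, for almost every $\bar p$ the function $f(p)+f(\bar p-p)$ coincides almost everywhere with a function of $\Omega(p)$. It is therefore invariant under the measure-preserving flow of $\partial_i\Omega\,\partial_j-\partial_j\Omega\,\partial_i$, for $i\ne j$. In the sense of distributions on $\B^2$, this reads
\[
\big(v^i(p)-v^i(p')\big)\big(\partial_jf(p)-\partial_jf(p')\big)=\big(v^j(p)-v^j(p')\big)\big(\partial_if(p)-\partial_if(p')\big).
\]
Testing in $p'$ against $v^i(p')=\sin p'^{\,i}$ gives $\partial_jf=2c_iv^j+\text{const}$, where $c_i=\av{v^i\partial_if}$. The constant vanishes because $\partial_jf$ has zero mean. Testing against $v^j$ then gives $c_j=c_i$. Thus $\nabla f$ is a multiple of $\nabla\omega$. \qed

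\subsection{Proof of Lemma \ref{lem:N}}
The identity $\Pi N=0$ follows from \eqref{weak}. By \eqref{expand}, $Q(n+h)-\chi(n)Lh$ is at least quadratic in $h$. Together with \eqref{second} and $Q(n)=0$, this gives \eqref{Ninf}.

For \eqref{N2}, let $G'=n+\beta\omega$. By \eqref{second}, replacing $G$ by $G'$ changes $N$ by at most $C\eps^2\rho\nm r_2$ in the norm $\nm\cdot_2$. Apply \eqref{second} again, with $A=n$, $g=\beta\omega+\Pi r$ and $h=r^\perp$. Since $Lr=Lr^\perp$, we get
\[
\nm{Q(G'+r)-Q(G'+\Pi r)-\chi(n)Lr}_2\le C(\eps\rho+\nm r_\infty)\nm{r^\perp}_2 .
\]
Finally, \eqref{expand} and $L\omega=0$ give the exact formula
\begin{multline*}
Q(G'+\Pi r)-Q(G')=\big[(1-2n-2a)(2\beta b+b^2)-2a\beta^2\big]Q_2(\omega)\\
+\big[3\beta^2b+3\beta b^2+b^3\big]Q_3(\omega).
\end{multline*}
Its norm is at most $C(\eps\rho\nm b_H+\nm b_H^2+\eps^2\rho\nm a_H)$. \qed

\subsection{Proof of Lemma \ref{lem:D}}
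We drop the index $k$ and write $[\xi]=(1+|\xi|^2)^{1/2}$ and $\mathsf d=|Y|/[\xi]$. From $\hat b=e\cdot(i\xi\hat a+e\hat b)-i(e\cdot\xi)\hat a$ and $|\xi||\hat b|\le|Y|$ we get
\[
|\hat b|^2\le|Y|\,(|\hat b|+|\hat a|),\qquad |\xi|^2|\hat b|^2\le|\xi||Y||\hat b| .
\]
Adding these inequalities gives
\begin{equation}\label{modewise}
|\hat b|^2\le \mathsf d\,(2|\hat b|+|\hat a|).
\end{equation}
Multiplying by $W_k$, summing and using the Cauchy--Schwarz inequality proves \eqref{interp}.

Next, $|\xi|^2|\hat a|\le|\xi||i\xi\hat a+e\hat b|+|\xi||\hat b|\le2[\xi]^2\mathsf d$. If $|\xi|\ge\eps$, this yields $\eps^2|\hat a|\le C\mathsf d$. If $k\ne0$ and $|\xi|<\eps$, then $k_1=0$, so that $\xi\perp e$ and $|\xi|\ge\eps^2$. In this case $\eps^2|\hat a|\le|\xi||\hat a|\le|Y|\le C\mathsf d$. For $k=0$ we have $\hat a=0$ by assumption. In all cases \eqref{modewise} then gives $\eps^2|\hat b|\le C\mathsf d$, and the lemma follows. \qed

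\subsection{Proof of Lemma \ref{lem:hypo}}
The operator $\Lambda_\eps$ is skew-adjoint on $L^2(\B;H)$. By \eqref{weak}, \eqref{chi} and \eqref{gap},
\[
\int(\chi Lf,f)_H\,dp=-\frac14\int(\chi\Delta f,\Delta f)_H\,dm\le-\chi_0\lambda_L\nm{f^\perp}_2^2 .
\]
Since $N$ pairs only with $f^\perp$, we obtain
\begin{equation}\label{basic}
\frac d{d\tau}\nm f_2^2+\chi_0\lambda_L\nm{f^\perp}_2^2\le C\nm N_2^2+2\nm S_2\nm f_2 .
\end{equation}

Put $g=\chi Lf+N$. Then $\Pi g=0$ and $\nm g_2\le C\nm{f^\perp}_2+\nm N_2$. Fix a Fourier mode, keep the notation of the previous proof, and denote also by $|\cdot|$ the norm of $L^2(\B)$. Testing the equation against $\psi$ and using \eqref{Y} gives
\[
|\partial_\tau J+Y|\le C\big([\xi]|\hat f^\perp|+|\hat g|+|\hat S|\big).
\]
Testing it against $1$ and $\omega$, and using $\av{v\,h(\omega)}=0$, gives $|\partial_\tau\hat a|+|\partial_\tau\hat b|\le C([\xi]|\hat f^\perp|+|\hat S|)$. Hence
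\[
|\partial_\tau Y|\le C\big([\xi]^2|\hat f^\perp|+[\xi]|\hat S|\big).
\]
We also have $|J|\le C|\hat f^\perp|$ and $\mathsf d\le C|\hat f|$, which prove the equivalence of $\cE(f)$ and $\nm f_2^2$ for small $\kappa$. By Young's inequality,
\[
\frac d{d\tau}\frac{\mathrm{Re}(J\cdot\overline Y)}{[\xi]^2}+\frac12\mathsf d^2\le C\big(|\hat f^\perp|^2+|\hat g|^2+|\hat S||\hat f|\big).
\]
We multiply by $\kappa W_k$, sum over $k$ and add \eqref{basic}. For small $\kappa$ this is \eqref{L2}.

For \eqref{Linf}, fix $p$ and consider $\tau\mapsto f(\tau,\cdot,p+\tau e)\in H$. Transport in $x$ is an isometry of $H$, and $(\chi\nu f,f)_H\ge\chi_0\nu_0\nm f_H^2$. Hence, for almost every $p$,
\[
\frac d{d\tau}\nm{f(\tau,\cdot,p+\tau e)}_H+\chi_0\nu_0\nm{f(\tau,\cdot,p+\tau e)}_H\le\chi_1\nm{Kf}_\infty+\nm{N+S}_\infty .
\]
By \eqref{K}, $\chi_1\nm{Kf}_\infty\le\frac12\chi_0\nu_0\nm f_\infty+C\nm f_2$. Integrating, taking the supremum in $p$ and applying Gr\"onwall's lemma gives \eqref{Linf}. \qed

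\subsection{Proof of Lemma \ref{lem:A}}
Apply Lemma \ref{lem:hypo} with $N=S=0$ to a solution independent of $x$ and of zero mean. Then $\cD(f)=\nm{f^\perp}_2^2+b^2\ge c\nm f_2^2$. Thus \eqref{L2} gives exponential decay in $L^2$, and \eqref{Linf} gives it in $L^\infty$. The inverse is $\cA_n^{-1}=\int_0^\infty e^{-\tau\cA_n}d\tau$. Smoothness in $n$ follows from the identity $\cA_n^{-1}-\cA_{n'}^{-1}=(\chi(n)-\chi(n'))\cA_n^{-1}L\cA_{n'}^{-1}$. \qed

\subsection{Proof of Lemma \ref{lem:heat}}
\

\smallskip
\noindent\textbf{Step 1 -- Averaging over a Bloch period.}
Suppose first that $F(0)$ is bounded away from $0$ and $1$. This property persists on bounded time intervals, so we may differentiate the entropy $\av{F\log F+(1-F)\log(1-F)}$. Using \eqref{weak} and $(\alpha-\beta)\log(\alpha/\beta)\ge(\alpha-\beta)^2$ for $\alpha,\beta\in(0,1]$, we get
\begin{equation}\label{Hthm}
\int_0^\infty\!\!\int q(F)^2\,dm\,d\tau\le4\log2 .
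\end{equation}
By continuous dependence in $L^\infty$, this holds for all data with values in $[0,1]$.

Relabel the coordinates so that $e^1\ne0$, and let $\tau_1=2\pi/|e^1|$. Parametrize $\Sigma$ by $p_1=p$, $p_3=p+h$, $p_4=p+k$ and $p_2=p+h+k$. Then
\[
\Delta\omega=4\sum_j\sin\tfrac{h^j}2\,\sin\tfrac{k^j}2\,\cos\big(p^j+\tfrac{h^j+k^j}2\big).
\]
Let $U$ be the open set of all $(h,k)$ such that
\[
\big|\sin\tfrac{h^1}2\sin\tfrac{k^1}2\big|>\sum_{j\ge2}\big|\sin\tfrac{h^j}2\sin\tfrac{k^j}2\big| .
\]
For $(h,k)\in U$, the function $\sigma\mapsto\Delta\omega(p+\sigma e,h,k)$ changes sign on $(0,\tau_1)$. At each of its zeros $\partial_{p^1}\Delta\omega\ne0$. By Sard's theorem, its zeros are therefore simple for almost every $p$. Since its derivative is bounded, the area formula gives, for every Borel function $\Phi\ge0$,
\begin{equation}\label{dom}
\int_0^{\tau_1}\!\!\int\Phi(p-\sigma e,h,k)\,dm\,d\sigma\ge c\int_{\B\times U}\Phi\,dp\,dh\,dk .
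\end{equation}

Let $t_l\to\infty$ and $F^l=F(t_l)$. Since $\nm{Q(F)}_2\le C\nm{q(F)}_{L^2(m)}$, the bound \eqref{Hthm} shows that $F(t_l+\sigma)-F^l(\cdot-\sigma e)\to0$ in $L^2$, uniformly for $\sigma\in[0,\tau_1]$. On functions with values in $[0,1]$, the map $q$ is Lipschitz from $L^2(\B)$ to $L^2(m)$. Hence \eqref{Hthm} and \eqref{dom} give
\begin{equation}\label{qzero}
\int_{\B\times U}q(F^l)^2\,dp\,dh\,dk\longrightarrow0 .
\end{equation}

\smallskip
\noindent\textbf{Step 2 -- Weak convergence.}
For a function $f$ with values in $[0,1]$, put $g_h=f-f(\cdot+h)$ and $\theta_h=(1-f)f(\cdot+h)$. A direct computation gives
\begin{equation}\label{wedge}
q(f)=g_h(p)\theta_h(p+k)-\theta_h(p)g_h(p+k),\qquad |g_h|\le g_h+2\theta_h .
\end{equation}
Suppose that, for some $h$, $q(f)$ vanishes for almost all $(p,k)$. Integrating in $k$ and using $\av{g_h}=0$ gives $g_h\av{\theta_h}=0$. As $\av{|g_h|}\le2\av{\theta_h}$, we conclude that $g_h=0$.

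Now let $f$ be a weak-$*$ limit point of $F^l$. The quartic terms of $q$ cancel, and any three of the $p_i$ are independent under $dp\,dh\,dk$. Thus $q$ is weak-$*$ continuous, and $q(f)=0$ on $\B\times U$ by \eqref{qzero}. By continuity of translations in $L^1$, we have $q(f)(\cdot,h,k)=0$ for every $(h,k)\in\overline U$.

If $h=(h^1,0,\dots,0)$, then $(h,k)\in\overline U$ for all $k$, so $g_h=0$. Hence $f$ does not depend on $p^1$, and $q(f)$ does not depend on $h^1,k^1$. We may therefore replace $h^1$ and $k^1$ by $\pi$. It follows that $q(f)(\cdot,h,k)=0$ for all $k$ whenever $h$ has only one nonzero coordinate. So $f$ is constant, and $F^l\rightharpoonup n$ by conservation of mass.

\smallskip
\noindent\textbf{Step 3 -- Strong convergence.}
Let $U_h=\{k:(h,k)\in U\}$. Along a subsequence, $\int_{\B\times U_h}q(F^l)^2\,dp\,dk\to0$ for almost every $h$. Fix such an $h$ with $h^1\ne0$, so that $0\in\overline{U_h}$. Denote by $g^l,\theta^l$ the functions $g_h,\theta_h$ associated with $F^l$. By Step 2, $g^l\rightharpoonup0$.

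Consider any further subsequence along which $(g^l)^2\rightharpoonup E$ and $\theta^l\rightharpoonup\theta$. We multiply the identity in \eqref{wedge} by $g^l(p)$, integrate over $\B\times U_h$ and pass to the limit, using that $p$ and $p+k$ are independent. The result is
\[
\int_{U_h}\av{E\,\theta(\cdot+k)}\,dk=0 .
\]
The inequality in \eqref{wedge} and $(g^l)^2\le|g^l|$ give $0\le E\le2\theta$. Hence the continuous function $k\mapsto\av{E\,E(\cdot+k)}$ vanishes on $\overline{U_h}$. Taking $k=0$ gives $E=0$.

Thus $\nm{F^l-F^l(\cdot+h)}_2\to0$ for almost every $h$, along the first subsequence. Integrating the square in $h$ gives $\nm{F^l-n}_2\to0$. Since the sequence $t_l$ was arbitrary, $F(\tau)\to n$ in $L^2$.

Finally, put $f=F-n$. If $F_2=F_3=F_4=n$, then $q$ equals $\chi(n)f_1$. The partial derivatives of $q$ are bounded by $1$ on $[0,1]^4$. Therefore
\[
|Q(F)+\chi(n)\nu f|\le(K_2+K_3+K_4)|f|,
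\]
and the right-hand side tends to $0$ in $L^\infty$ by \eqref{K}. As $\nu\ge\nu_0$, integration along the characteristics gives $\nm{f(\tau)}_\infty\to0$. \qed

\appendix
\section{Proof of Proposition \ref{prop:fluid}}\label{app}

\subsection{The mobility matrix}
Smoothness follows from Lemma \ref{lem:A}. The reflection $p\mapsto-p$ changes $\cA_n$ into its adjoint and $\Theta$ into $-\Theta$, so $M$ is symmetric. For $\zeta\in\R^d$ and $\Psi=\cA_n^{-1}(\zeta\cdot\Theta)$, the skew-symmetry of $\cT$ gives
\[
\zeta\cdot M\zeta=-\chi^2\av{\Psi\,L\Psi}\ge0 .
\]
If this vanishes, then $\Psi$ is a multiple of $\omega$, and $\zeta\cdot\Theta=\cA_n\Psi$ is a multiple of $u$. The linear independence of the $v^j,\omega v^j$ forces $\zeta=0$.

To prove \eqref{Mbounds}, write $L=\gamma L_1$, $\varkappa=\gamma\chi$ and $|f|_*^2=-\av{f\,L_1f}$. Let $\Psi=\cA_n^{-1}\Theta_1$, so that $M_{11}=\chi\varkappa|\Psi|_*^2$. We must show that $|\Psi|_*$ is comparable to $(1+\varkappa)^{-1}$.

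Since $\Pi\Theta_1=0$, we have $\varkappa|\Psi|_*^2=\av{\Theta_1\Psi}\le C|\Psi|_*$. Moreover $\cA_n(\Psi-\frac12\omega^2)=\frac12\varkappa L_1(\omega^2)$, and testing against $\Psi-\frac12\omega^2$ gives $|\Psi-\frac12\omega^2|_*\le\frac12|\omega^2|_*$. Together these bounds give $|\Psi|_*\le C/(1+\varkappa)$.

Conversely, choose a trigonometric polynomial $\varphi$ with $\av{\varphi u}=0$ and $\av{\varphi\Theta_1}=1$. Then $\Pi\cT\varphi=0$, and therefore
\[
1=\av{\varphi\,\cA_n\Psi}=-\av{\Psi\,\cT\varphi}-\varkappa\av{\Psi\,L_1\varphi}\le C(1+\varkappa)|\Psi|_* .
\]

\subsection{The Cauchy problem}
Equation \eqref{limit} has the form
\[
\partial_tn+D^*\big(A(n)Dn-B(n)(\partial_yn)^2\big)=0,
\]
where $A=M/\chi$ is positive definite and $B$ is a smooth vector. The mean $\bar n$ is conserved, and we put $\tilde n=n-\bar n$. Suppose that $n$ stays in a compact subset of $(0,1)$ and in a bounded subset of $H^{s_0}$. For $j\ge s_0$ and $|\alpha|\le j$, the Moser product and commutator estimates give
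\[
\nm{[\partial^\alpha,A(n)]Dn}_{L^2}+\nm{B(n)(\partial_yn)^2}_{H^j}\le C_j\nm{\tilde n}_{H^{s_0}}\big(\nm{\partial_yn}_{H^j}+\nm{\tilde n}_{H^j}\big).
\]
Since $\nm{\partial_yn}_{H^j}^2\le\nm{\tilde n}_{H^j}\nm{Dn}_{H^j}$, Young's inequality yields
\begin{equation}\label{fluid}
\frac d{dt}\nm{\tilde n}_{H^j}^2+c\nm{Dn}_{H^j}^2\le C_j\nm{\tilde n}_{H^{s_0}}^2\nm{\tilde n}_{H^j}^2 .
\end{equation}
The same estimate holds for the Fourier--Galerkin approximations, after $A$ and $B$ are modified outside a compact subset of $(0,1)$. With $j=s_0$ it gives a uniform time of existence, and with larger $j$ it propagates smoothness on that time interval. The approximations converge by compactness, and the limit stays for a short time in the region where $A$ and $B$ were not modified. The analogous estimate in $L^2$ for the difference of two smooth solutions gives uniqueness. This proves (ii).

Finally, $\nm{\tilde n}_{H^j}\le\nm{Dn}_{H^j}$, because $k_1^4+\sum_{i\ge2}k_i^2\ge1$ for $k\ne0$. If $\nm{\tilde n}_{H^{s_0}}$ is small at some time, \eqref{fluid} with $j=s_0$ shows that the solution is global and that this norm decays exponentially. The coefficient on the right-hand side of \eqref{fluid} is then integrable in time, so all the $H^j$ norms decay exponentially. This proves (iii). \qed

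\end{document}
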